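\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\def\PG{\mathrm{PG}}
\def\AG{\mathrm{AG}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\title{Characterising the minimal blocking sets obtained from cones by field reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Voorde proved that a cone in $\PG(nt-1,q)$ over a planar blocking set $\bar B$ defines a minimal blocking set $B$ with respect to $(k-1)$-spaces in $\PG(n-1,q^t)$, provided that every point of $\bar B$ lies on two tangent lines. We replace this by a necessary and sufficient condition, valid for every planar base and every position of the cone. We then allow $\bar B$ to be a blocking set with respect to the hyperplanes of a space of any dimension, and we characterise the bases for which $B$ is minimal in all positions. If the cone lies in a scattered subspace and $k\leq n-2$, no condition on tangents is needed: $B$ is minimal if and only if $\bar B$ is minimal. For $k=n-1$ this holds for planar bases, but fails in general.

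For planar bases we also give sharp bounds on $|B|$. Finally, we show that for $2\leq k\leq n-2$, unlike for $k=n-1$, not every minimal blocking set with respect to $(k-1)$-spaces arises by field reduction.
\end{abstract}

\section{Introduction}

Our starting point is the paper \cite{VdV} of Van de Voorde. A blocking set with respect to $(kt-1)$-spaces in $\PG(nt-1,q)$ defines a blocking set $B$ with respect to $(k-1)$-spaces in $\PG(n-1,q^t)$, and the problem raised there is to decide when $B$ is minimal. The constructions of Mazzocca and Polverino \cite{MP}, of Mazzocca, Polverino and Storme \cite{MPS} and of Costa \cite{Costa} deal with $k=n-1$ and with cones whose vertex lies in a spread element. The main theorem of \cite{VdV} allows every $k$ and every position of the vertex, but the base $\bar B$ has to be planar, with two tangent lines through each of its points. It is also reported there, on the basis of a computer search, that minimality can fail without this hypothesis. In this paper we determine exactly when it fails, and we extend the theorem to bases of arbitrary dimension.

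Section \ref{S2} contains the facts on field reduction that we need, and Section \ref{S3} describes the construction. The three main results are in Section \ref{S4}. Theorem \ref{planar} is an exact criterion for planar bases. It shows that, for minimal $\bar B$, the only obstruction is that a certain subspace, attached to a point with a unique tangent line, is linear over a field larger than $\F_q$. Theorem \ref{universal} concerns blocking sets with respect to the hyperplanes of $\PG(d,q)$, for any $d\geq 2$. Such a base gives a minimal blocking set in all positions if and only if every subspace of codimension $2$ that meets it lies in two hyperplanes containing no further point of it. For $d=2$ this is the theorem of \cite{VdV} together with its converse. Theorem \ref{scattered} removes the tangent hypothesis for cones in a scattered subspace, also for bases that block subspaces of higher codimension.

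In Section \ref{S5} we bound the size of $B$ for a planar base in arbitrary position, extend the characterisation of linear blocking sets in \cite{VdV} to all $k$ and all characteristics, and determine the values of $k$ for which every minimal blocking set comes from field reduction.

\section{Field reduction and light points}\label{S2}

\subsection{Desarguesian spreads}

Throughout, $t\geq 2$, $2\leq k\leq n-1$, and
$$F=\F_{q^t},\qquad V=F^n,\qquad m=n-k,\qquad [i]=\frac{q^i-1}{q-1}.$$
We identify a subspace $A$ of $\PG(nt-1,q)$ with the corresponding $\F_q$-subspace of $V$. Its \emph{rank} $\rk A$ is its vector dimension over $\F_q$, so $A$ has $[\rk A]$ points. The span of $A$ and $A'$ is written $\langle A,A'\rangle$ or $A+A'$, and $A/Y$ stands for $(A+Y)/Y$.

The $F$-subspaces of $V$ of $F$-dimension $1$ form the Desarguesian spread $\D$, and we identify them with the points of $\PG(n-1,q^t)$. An $F$-subspace of $F$-dimension $j$ is called a \emph{$\D_{j-1}$-space}. For a point set $U$, we let $\B(U)$ be the set of spread elements meeting $U$; for a point $P$, $\B(P)$ is the spread element through $P$. See \cite{LV} for background.

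A point $P$ of a subspace $A$ is \emph{light in $A$} if $\B(P)\cap A=P$, that is, if $\B(P)$ has weight one. Otherwise it is \emph{heavy in $A$}. The subspace $A$ is \emph{scattered} if all its points are light, or equivalently, if $A\cap\lambda A=0$ for all $\lambda\in F\setminus\F_q$. We call $A$ \emph{imprimitive} if it is an $\F_{q^e}$-subspace for some divisor $e>1$ of $t$, and \emph{primitive} otherwise. All these notions will also be used in other finite-dimensional $F$-vector spaces $E$, such as quotients of $V$. We write $\Tr$ for the trace from $F$ to $\F_q$. Every $\F_q$-linear form on $E$ equals $\Tr\circ\phi$ for a unique $F$-linear form $\phi$.

\begin{lemma}\label{complement}
Let $A$ be an $\F_q$-subspace of $E$ and let $0\leq j\leq\dim_FE$.
\begin{enumerate}
\item If $\rk A\leq jt$, then some $F$-subspace of $F$-codimension $j$ is skew from $A$.
\item If $\rk A>jt$, then $|\B(A)|\geq q^{jt}+\dots+q^t+1$.
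\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be a maximal $F$-subspace skew from $A$, and let $i$ be its $F$-codimension. Then $\rk A\leq it$. By maximality, every spread element of $E/W$ meets $A/W$, so $|\B(A)|\geq (q^{it}-1)/(q^t-1)$. In (1) we have $|\B(A)|<q^{jt}$, so $i\leq j$ and we take a subspace of $W$. In (2) we have $i\geq j+1$.
\end{proof}

\subsection{Counting heavy points}

Put $\delta(A)=[\rk A]-|\B(A)|$. A spread element meeting $A$ in a subspace of rank $w\geq 1$ contributes $[w]-1$ to $\delta(A)$, and this is at least $q$ if $w\geq 2$. Hence the heavy points of $A$ lie in at most $\delta(A)/q$ spread elements, and there are at most $\delta(A)+\delta(A)/q$ of them.

The following bound of Adriaensen and Santonastaso builds on work of Bonoli and Polverino \cite{BP} and of De Beule and Van de Voorde \cite{DV}.

\begin{theorem}{\rm\cite[Theorem 1.4, case $r=1$]{AS}}\label{AS}
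If $\rk A\geq 2$ and $P$ is light in $A$, then $|\B(A)|\geq q^{\rk A-1}+|\B(A/\B(P))|$. Equivalently, $\delta(A)\leq\delta(A/\B(P))$.
\end{theorem}

For rank $jt+1$, the next lemma is essentially the count in the proof of \cite[Theorem 4.4]{VdV}.

\begin{lemma}\label{heavy}
Let $j\geq 1$. Suppose that $A$ has rank $jt+1$, or that $A$ has rank $jt+2$ and has a light point. Then
$$\delta(A)\leq [jt]-\frac{q^{jt}-1}{q^t-1}\leq q[jt-1].$$
So the heavy points of $A$ lie in at most $[jt-1]$ spread elements, and if $q\geq 3$, there are at most $2q^{jt-1}-2$ heavy points.
\end{lemma}
\begin{proof}
For rank $jt+1$ the bound on $\delta(A)$ is Lemma \ref{complement}(2), and the other case reduces to this one by Theorem \ref{AS}. For $q\geq 3$ we have $(q+1)[jt-1]\leq 2(q^{jt-1}-1)$.
\end{proof}

\subsection{Subspaces consisting of heavy points}

We use the following part of the theorem on directions determined by a function.

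\begin{theorem}{\rm\cite{BBBSS,Ball}}\label{directions}
Let $g:F\to F$. Let $s$ be the largest power of the characteristic such that every line of $\AG(2,q^t)$ that meets the graph of $g$, and has a direction determined by two points of the graph, meets the graph in a multiple of $s$ points. If $s>2$, then $\F_s$ is a subfield of $F$ and the graph is $\F_s$-linear.
\end{theorem}

Subspaces without light points are studied for arbitrary rank in \cite{CMP}, where the general result assumes $q\geq t$. We need only ranks divisible by $t$, but without that assumption, so we give a proof.

\begin{lemma}\label{nolight}
A subspace $A$ of $E$ of rank $jt$ without light points is imprimitive.
\end{lemma}
\begin{proof}
By Lemma \ref{complement}, we can write $E=E_0\oplus C$ over $F$, with $\dim_FE_0=j$ and $C$ skew from $A$. Then $A=\{u+f(u):u\in E_0\}$ for an $\F_q$-linear map $f:E_0\to C$. By hypothesis, for every $u$ there is a $\lambda\in F\setminus\F_q$ with $f(\lambda u)=\lambda f(u)$.

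Fix $u\in E_0$. For an $F$-linear form $\psi$ on $C$, put $g_\psi(\xi)=\psi(f(\xi u))$. For every $\xi\in F$ there is a $\lambda\notin\F_q$ with $g_\psi(\lambda\xi)=\lambda g_\psi(\xi)$. So each line in Theorem \ref{directions} meets the graph of $g_\psi$ in a coset of an $\F_q$-subspace of rank at least $2$. It follows that $g_\psi$ is $\F_{q^e}$-linear for some prime $e$ dividing $t$. For fixed $e$, the forms $\psi$ with this property form an $F$-subspace. An $F$-vector space is not the union of fewer than $|F|$ proper subspaces, so one prime $e$ works for all $\psi$. This means that $\xi\mapsto f(\xi u)$ is $\F_{q^e}$-linear.

For fixed $e$, the vectors $u$ with the latter property form an $F$-subspace of $E_0$. By the same argument, one prime $e$ works for all $u$, and then $A$ is an $\F_{q^e}$-subspace.
\end{proof}

\begin{proposition}\label{key}
Let $q\geq 3$ and let $A$ be as in Lemma \ref{heavy}. Let $A_1$ be a subspace of $A$ of rank $jt$ and let $A_2$ be a hyperplane of $A_1$. Then some point of $A_1\setminus A_2$ is light in $A$ if and only if $A_1$ is primitive. Moreover, $A$ contains at most one imprimitive subspace of rank $jt$.
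\end{proposition}
\begin{proof}
All points of an imprimitive subspace are heavy. Two distinct subspaces of rank $jt$ cover at least $2q^{jt-1}$ points, so the last claim follows from Lemma \ref{heavy}.

Let $A_1$ be primitive. By Lemma \ref{nolight} and Theorem \ref{AS}, $|\B(A_1)|\geq q^{jt-1}+1$. At most $[jt-1]$ of these spread elements contain heavy points of $A$. Hence at least $q^{jt-1}+1-[jt-1]$ points of $A_1$ are light in $A$. As $q\geq 3$, this exceeds the number $[jt-1]$ of points of $A_2$.
\end{proof}

\section{Blocking sets}\label{S3}

A point set is a \emph{blocking set with respect to $r$-spaces} if it meets all $r$-spaces. One of its points is \emph{essential} if it lies on a \emph{tangent} $r$-space, that is, one containing no other point of the set. The blocking set is \emph{minimal} if all its points are essential.

If $A$ has rank $mt+1$, then $\B(A)$ is a blocking set with respect to $(k-1)$-spaces in $\PG(n-1,q^t)$, called an \emph{$\F_q$-linear} blocking set \cite{Lunardon}. It is known to be minimal: for $X\in\B(A)$, apply Lemma \ref{complement}(1) to $A/X$. The construction below replaces $A$ by a cone.

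\begin{construction}\label{con}
Let $r\geq 1$ and $1\leq c\leq mt$. In $\PG(nt-1,q)$, let $\Omega$ be a subspace of rank $mt-c$ and let $\Gamma$ be an $(r+c)$-space skew from $\Omega$. Let $\bar B$ be a blocking set with respect to the $r$-spaces of $\Gamma$. Put
$$\Pi=\langle\Omega,\Gamma\rangle,\qquad K=\bigcup_{R\in\bar B}\langle\Omega,R\rangle,\qquad B=\B(K).$$
\end{construction}

We refer to the choice of $\Omega$ and of the embedding of $\Gamma$ as the \emph{position} of the cone $K$. The space $\Pi$ has rank $mt+r+1$, so every $\D_{k-1}$-space contains an $r$-space of $\Pi$. Such an $r$-space either meets $\Omega$ or projects from $\Omega$ onto an $r$-space of $\Gamma$, and in both cases it meets $K$. Hence $B$ is a blocking set with respect to $(k-1)$-spaces. A $\D_{k-1}$-space $W$ through $X\in B$ is tangent to $B$ exactly when $W\cap K\subseteq X$.

The \emph{planar case} $r=c=1$ is Construction 1 of \cite{VdV}, and the theorem that we will improve reads as follows.

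\begin{theorem}{\rm\cite[Theorem 4.4]{VdV}}\label{old}
In the planar case, if every point of $\bar B$ lies on at least two tangent lines to $\bar B$, then $B$ is minimal.
\end{theorem}

We will use the following observation to prove that a point is not essential.

\begin{lemma}\label{down}
Let $X\in B$ be skew from $\Omega$ and let $W$ be a tangent $\D_{k-1}$-space through $X$. Then $W$ is skew from $\Omega$, the space $\langle W,\Omega\rangle\cap\Gamma$ has dimension at least $r$, and all points of $\bar B$ in this space lie in $\langle X,\Omega\rangle$.
\end{lemma}
\begin{proof}
We have $W\cap\Omega\subseteq X\cap\Omega=0$, so $\langle W,\Omega\rangle$ has codimension $c$. If it contains $R\in\bar B$, then $W$ contains a point of $\langle\Omega,R\rangle\setminus\Omega$. This point belongs to $K$, hence to $X$.
\end{proof}

\section{Minimality with respect to $(k-1)$-spaces in $\PG(n-1,q^t)$}\label{S4}

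\subsection{An exact criterion for planar bases}

In this subsection $r=c=1$, so $\Omega$ has rank $mt-1$ and $\Pi$ has rank $mt+2$. We do not assume that $\bar B$ is minimal. We first dispose of the positions in which the base plays no role.

\begin{lemma}\label{degenerate}
If $\Pi$ has no light point, then $B=\B(\Pi)$ is an $\F_q$-linear blocking set, and hence is minimal.
\end{lemma}
\begin{proof}
For a hyperplane $H$ of $\Pi$ we have $\B(\Pi)=\B(H)$. This is a minimal blocking set containing the blocking set $B$.
\end{proof}

\begin{lemma}\label{lines}
Let $P\in K$ and $X=\B(P)$.
\begin{enumerate}
\item If $P$ is heavy in $\Pi$, then $X$ is essential.
\item Let $P$ be light in $\Pi$. A line $L$ of $\Pi$ through $P$ equals $W\cap\Pi$ for some $\D_{k-1}$-space $W$ if and only if the point $L/X$ is light in $\Pi/X$. The element $X$ is essential if and only if this holds for some line $L$ with $L\cap K=\{P\}$.
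\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $\Pi/X$ has rank at most $mt$, and we apply Lemma \ref{complement}(1) in $V/X$.

Let $P$ be light. If $W\cap\Pi=L$, then the $F$-subspace $W/X$ meets $\Pi/X$ only in $L/X$, so this point is light. Conversely, if $L/X$ is light, then the $\D_1$-space $Y$ through $L$ meets $\Pi$ exactly in $L$. So $\Pi/Y$ has rank $mt$, and Lemma \ref{complement}(1) in $V/Y$ gives $W$. If in addition $L\cap K=\{P\}$, then $W$ is tangent.

Finally, let $W$ be tangent at $X$, so that $W\cap K=\{P\}$. The space $W\cap\Pi$ is at least a line. Since $K$ meets all lines of $\Pi$, it contains no line missing $P$. So it is a line.
\end{proof}

\begin{theorem}\label{planar}
Let $q\geq 3$, let $\bar B$ be any blocking set of the plane $\Gamma$, and suppose that $\Pi$ has a light point. Then $B$ is minimal if and only if every point $R$ of $\bar B$ satisfies at least one of the following conditions.
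\begin{itemize}
\item[(a)] $R$ lies on at least two tangent lines to $\bar B$.
\item[(b)] $R$ lies on exactly one tangent line $\ell$, and $\langle\Omega,\ell,\B(P)\rangle$ is primitive for every point $P$ of $\langle\Omega,R\rangle\setminus\Omega$ that is light in $\Pi$.
\item[(c)] $\langle\Omega,R\rangle$ is imprimitive.
\end{itemize}
At most one point satisfies (c).
\end{theorem}
\begin{proof}
The last claim follows from Proposition \ref{key} with $A=\Pi$. Let $R\in\bar B$ and $\mu=\langle\Omega,R\rangle$. We first show that $\B(P)$ is essential for all $P\in\mu\setminus\Omega$ if and only if $R$ satisfies (a), (b) or (c).

If (c) holds, all points of $\mu$ are heavy and Lemma \ref{lines}(1) applies. Suppose that (c) fails. By Proposition \ref{key}, $\mu\setminus\Omega$ contains points that are light in $\Pi$, and by Lemma \ref{lines}(1) only these need to be considered. Let $P$ be one of them and let $X=\B(P)$. A line of $\Pi$ through $P$ either lies in $\mu\subseteq K$, or projects bijectively from $\Omega$ onto a line $\ell$ of $\Gamma$ through $R$. So the lines meeting $K$ only in $P$ correspond to the points of the sets
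$$\bigl(\langle\Omega,\ell\rangle/X\bigr)\setminus(\mu/X),\qquad \ell\text{ a tangent line at }R.$$
The spaces $\Pi/X$, $\langle\Omega,\ell\rangle/X$ and $\mu/X$ have ranks $mt+1$, $mt$ and $mt-1$. The second is primitive if and only if $\langle\Omega,\ell,X\rangle$ is primitive. By Lemma \ref{lines}(2) and Proposition \ref{key},
\begin{equation}\label{crit}
X\text{ is essential}\iff\langle\Omega,\ell,X\rangle\text{ is primitive for some tangent line $\ell$ at }R.
\end{equation}
Different lines $\ell$ through $R$ give different hyperplanes of $\Pi/X$, of which at most one is imprimitive. So the right-hand side of \eqref{crit} holds for all light $P\in\mu\setminus\Omega$ if and only if (a) or (b) holds.

It remains to show that, if all points of $\bar B$ satisfy one of the conditions, then $X=\B(P)$ is essential for every $P\in\Omega$. We may again assume that $P$ is light. All points of $\bar B$ but at most one lie on a tangent line, so $\bar B$ has two distinct tangent lines. By Proposition \ref{key}, $\langle\Omega,\ell\rangle/X$ is primitive for one of them, say the tangent line $\ell$ at $R$. By the same proposition, there is a line $L$ through $P$, in $\langle\Omega,\ell\rangle$ but not in $\langle\Omega,R\rangle$, such that $L/X$ is light in $\Pi/X$. Since $\langle\Omega,\ell\rangle\cap K=\langle\Omega,R\rangle$, we have $L\cap K=\{P\}$, and $X$ is essential.
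\end{proof}

\begin{corollary}
Assume the hypotheses of Theorem \ref{planar}.
\begin{enumerate}
\item If $t$ is prime, then $B$ is minimal if and only if, for every $R\in\bar B$, either $\langle\Omega,R\rangle$ is a $\D_{n-k-1}$-space, or $R$ lies on a tangent line $\ell$ such that $\langle\Omega,\ell\rangle$ is not contained in a $\D_{n-k}$-space.
\item Let $e$ be the smallest prime divisor of $t$. If $\bar B$ is minimal and $\B(\Pi)$ spans a subspace of $\PG(n-1,q^t)$ of dimension greater than $mt/e+1$, then $B$ is minimal.
\item If $B$ is minimal, then $\bar B$ has at most one point that is not essential.
\end{enumerate}
\end{corollary}
\begin{proof}
For $t$ prime, the imprimitive subspaces are the $F$-subspaces. The space $\langle\Omega,\ell,X\rangle$ in \eqref{crit} has rank $(m+1)t$ and lies in every $F$-subspace through $\langle\Omega,\ell\rangle$. This gives (1). For (2), if $\langle\Omega,\ell\rangle/X$ is imprimitive, then its $F$-span has $F$-dimension at most $mt/e$, so the $F$-span of $\Pi$ has $F$-dimension at most $mt/e+2$. Part (3) holds since at most one point satisfies (c).
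\end{proof}

\begin{remark}
Nothing is lost by assuming $q\geq 3$. Every blocking set of $\PG(2,2)$ contains a line $\ell$, so for $q=2$ the set $B$ is minimal if and only if it equals the linear blocking set $\B(\langle\Omega,\ell\rangle)$.
\end{remark}

\subsection{Bases of arbitrary dimension}

Now let $c=1$, so that $\bar B$ is a blocking set with respect to the hyperplanes of $\Gamma=\PG(d,q)$, where $d=r+1\geq 2$. We say that a hyperplane $H$ is \emph{tangent along} a subspace $S$ if $S\subseteq H$ and $H\cap\bar B\subseteq S$. Consider the following property.
\begin{itemize}
\item[(T)] For every subspace $S$ of codimension $2$ that meets $\bar B$, at least two hyperplanes are tangent along $S$.
\end{itemize}
For $d=2$, this is the hypothesis of Theorem \ref{old}. The next two lemmas count the tangent hyperplanes and the hyperplanes that cannot be used, and the two bounds differ by exactly $2$ in the case we need.

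\begin{lemma}\label{many}
If (T) holds and $S$ is a subspace of codimension $j\geq 2$ that meets $\bar B$, then at least $2q^{j-2}$ hyperplanes are tangent along $S$.
\end{lemma}
\begin{proof}
We first show that there is a tangent hyperplane along every proper subspace $S_1$ that meets $\bar B$. Take a hyperplane $H$ through $S_1$ with as few points of $\bar B$ as possible. If $H$ contains a point $R\in\bar B\setminus S_1$, choose a hyperplane $S'$ of $H$ through $S_1$ and not through $R$. A hyperplane tangent along $S'$ has fewer points of $\bar B$ than $H$, a contradiction.

If $\bar B\subseteq S$, all $[j]$ hyperplanes through $S$ are tangent along $S$. Otherwise, let $R\in\bar B\setminus S$ and let $H$ be tangent along $\langle S,R\rangle$. There are $q^{j-2}$ hyperplanes $S'$ of $H$ through $S$ and not through $R$, and each satisfies $S'\cap\bar B\subseteq S'\cap\langle S,R\rangle=S$. The hyperplanes tangent along $S'$ are therefore tangent along $S$. They do not contain $R$, so they meet $H$ exactly in $S'$. Hence different $S'$ give different hyperplanes, and each gives at least two.
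\end{proof}

\begin{lemma}\label{dual}
Let $q\geq 3$, let $\dim_FE=m+1$ and let $A$ be a subspace of $E$ of rank $mt-1$. With at most $2q^{t-1}-2$ exceptions, every $\F_q$-hyperplane through $A$ has the form $A\oplus X$ for a spread element $X$ of $E$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of $F$-linear forms $\phi$ on $E$ such that $\Tr\circ\phi$ vanishes on $A$. This is a subspace of rank $t+1$ of the dual of $E$, and its points correspond to the hyperplanes $\ker(\Tr\circ\phi)$ through $A$. By Lemma \ref{heavy}, at most $2q^{t-1}-2$ of these points are heavy in $Z$.

If $\phi$ defines a light point, then $\Tr(\lambda\phi(A))=0$ only for $\lambda\in\F_q$. So $\phi(A)$ has rank $t-1$, and $A\cap\ker\phi$ has rank $(m-1)t$. By Lemma \ref{complement}(1), $\ker\phi$ contains a spread element $X$ skew from $A$. Comparing ranks gives $\ker(\Tr\circ\phi)=A\oplus X$.
\end{proof}

\begin{theorem}\label{universal}
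Let $\bar B$ be a blocking set with respect to the hyperplanes of $\PG(d,q)$, $d\geq 2$.
\begin{enumerate}
\item If $\bar B$ satisfies (T), then $B$ is minimal, for all $n,k,t$ and every position of the cone.
\item If $\bar B$ does not satisfy (T), then for all $n,k,t$ with $t\geq d-1$ there is a position for which $B$ is not minimal.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) First let $q=2$. If $\bar B$ had three non-collinear points $R_0,R_1,R_2$, then a subspace of codimension $2$ through $R_0$ and skew from $\langle R_1,R_2\rangle$ would violate (T). So $\bar B$ is a line, and $B$ is a linear blocking set.

Let $q\geq 3$. Property (T) is preserved when $\Gamma$ is embedded in a larger space. Indeed, let $S$ have codimension $2$ in the larger space and meet $\bar B$. If $S\cap\Gamma$ has codimension $2$ in $\Gamma$, the hyperplanes through $S$ correspond to the hyperplanes of $\Gamma$ through $S\cap\Gamma$. If not, $\langle S,\Gamma\rangle$ lies in a hyperplane, and the other $q$ hyperplanes through $S$ are tangent along $S$. So we may assume that $V=\Omega\oplus\Gamma$.

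We claim that every $\D_{k-2}$-space $Y$ that meets $K$ lies in at least two $\D_{k-1}$-spaces $W$ with $W\cap K\subseteq Y$. Choose a subspace $A\supseteq\langle Y,\Omega\rangle$ of rank $(n-1)t-1$ that contains a point of $\bar B$. If $Y$ is skew from $\Omega$, then $A=\langle Y,\Omega\rangle$ will do, since $Y$ meets $K$. Otherwise, $\langle Y,\Omega\rangle$ has smaller rank, and there is room to add a point of $\bar B$.

The space $A\cap\Gamma$ has codimension $t+1$ in $\Gamma$. Joining the hyperplanes of Lemma \ref{many} to $\Omega$, we find at least $2q^{t-1}$ hyperplanes $H\supseteq A$ of $\PG(nt-1,q)$ with $H\cap K\subseteq A$. By Lemma \ref{dual}, applied to $A/Y$ in $V/Y$, at least two of them have the form $A+W$, where $W$ is a $\D_{k-1}$-space with $W\cap A=Y$. Then $W\cap K\subseteq W\cap A=Y$, which proves the claim.

Now let $X\in B$, and let $W$ be a $\D_{k-1}$-space through $X$ containing as few elements of $B$ as possible. If $W$ contains a second element $X'$ of $B$, apply the claim to a $\D_{k-2}$-space of $W$ through $X$ and not through $X'$. This contradicts the choice of $W$. So $X$ is essential.

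(2) There are a subspace $S$ of codimension $2$ meeting $\bar B$ and a hyperplane $H$ through $S$, such that no hyperplane other than $H$ is tangent along $S$. Take independent $F$-subspaces $X,\nu,X'$ of $V$ of $F$-dimensions $1,m,1$. Let $\Omega$ be a hyperplane of $\nu$, as is done for $m=1$ in \cite{MP,MPS}. Choose points $R\in\nu\setminus\Omega$ and $R'\in X'$. As $\rk S=d-1\leq t$, we can embed $\Gamma$ so that
$$S\subseteq X,\qquad H=\langle S,R\rangle,\qquad\Gamma=\langle H,R'\rangle.$$
Then $X\in B$ and $\langle X,\Omega\rangle\cap\Gamma=S$. Suppose that $W$ is tangent at $X$. By Lemma \ref{down}, $W$ is skew from $\Omega$, and $\langle W,\Omega\rangle$ contains a hyperplane of $\Gamma$ tangent along $S$, which must be $H$. So $R\in\langle W,\Omega\rangle$, and $W$ meets $\nu$. But $W\cap\nu$ is an $F$-subspace, so it has rank at least $2$ and meets $\Omega$, a contradiction.
\end{proof}

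\begin{remark}
For $k=n-1$ and $q\geq 3$, the claim in the proof says that $B$ itself satisfies (T). So this property is preserved by the construction.
\end{remark}

\subsection{Construction \ref{con} in a scattered subspace}

When $\Pi$ is scattered, the size of $B$ is known: $|B|=|K|=|\bar B|q^{mt-c}+[mt-c]$. In this situation we can drop all hypotheses on the number of tangent spaces, and we can allow $c>1$.

\begin{theorem}\label{scattered}
Let $\Pi$ be scattered. Suppose that $r=c=1$, or that
\begin{equation}\label{range}
mt-c+1\geq(\min\{r,c\}+1)(t-1).
\end{equation}
Then $B$ is minimal if and only if $\bar B$ is minimal. Condition \eqref{range} holds for all $r$ when $c\leq n-k-1$. In particular, it holds for blocking sets $\bar B$ with respect to hyperplanes, in any dimension, when $k\leq n-2$.
\end{theorem}
\begin{proof}
Suppose that $B$ is minimal. For $R\in\bar B$, the element $X=\B(R)$ is skew from $\Omega$, and $\langle X,\Omega\rangle\cap\Gamma=R$. So Lemma \ref{down} gives a tangent $r$-space at $R$.

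Now let $\bar B$ be minimal. Let $P\in K$ and $X=\B(P)$. Choose $R\in\bar B$ such that $P$ lies in $\mu=\langle\Omega,R\rangle$, and let $H$ be the span of $\Omega$ and a tangent $r$-space at $R$. Then $H\cap K=\mu$. The space $\mu$ has rank $\rho=mt-c+1$ and codimension $r$ in $H$, and $H$ has codimension $c$ in $\Pi$.

\emph{Case 1: $r=c=1$.} If $q=2$, then $\bar B$ is a line and $B$ is linear. Let $q\geq 3$. If $H+X$ were imprimitive, it would contain $H\oplus\lambda H$ for some $\lambda\notin\F_q$. This is impossible, as $2(mt+1)>(m+1)t$. So Theorem \ref{planar} shows that $B$ is minimal.

\emph{Case 2: $\rho\geq(c+1)(t-1)$.} We construct $F$-subspaces $V=V_0\supset\dots\supset V_c\supseteq X$, with $V_i$ of $F$-codimension $i$, such that $\mu_i=\mu\cap V_i$ has rank $\rho-i(t-1)$ and $H_i=H\cap V_i$ has codimension $c-i$ in $\Pi_i=\Pi\cap V_i$.

Suppose that $V_i$ is given and $i<c$. Then $\rk\mu_i\geq 2(t-1)$. Take a vector $v\in\Pi_i\setminus H_i$. Since $X\cap\Pi=P$, we have $v\notin H_i+X$. Consider the $\F_q$-linear forms $h$ on $V_i$ with $h(H_i+X)=0$ and $h(v)=1$. For $\lambda\in F\setminus\F_q$, the space $\lambda\mu_i$ is skew from $H_i$, so
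$$\rk(H_i+X+\lambda\mu_i)-\rk(H_i+X)\geq\rk\mu_i-(t-1)\geq t-1.$$
Hence the proportion of these forms that vanish on $\lambda\mu_i$ is at most $q^{-(t-1)}$. This condition depends only on $\F_q+\F_q\lambda$, for which there are $[t-1]<q^{t-1}$ choices. So one of the forms, say $h=\Tr\circ\phi$, vanishes on $\lambda\mu_i$ only for $\lambda\in\F_q$. It follows that
$$\phi(X)=0,\qquad\phi(\mu_i)=\phi(H_i)=\ker\Tr,\qquad\phi(\Pi_i)=F,$$
and we can take $V_{i+1}=\ker\phi$.

In the end $\Pi_c\subseteq H$, so $V_c\cap K=\mu_c$, and $\mu_c/X$ has rank $(m-c)t$. Lemma \ref{complement}(1) in $V_c/X$ gives a $\D_{k-1}$-space $W$ through $X$ with $W\cap K=\{P\}$.

\emph{Case 3: $\rho\geq(r+1)(t-1)$.} We construct $F$-subspaces $X=W_0\subset\dots\subset W_r$, with $\dim_FW_i=i+1$, such that $T_i=W_i\cap\Pi$ has rank $i+1$, lies in $H$ and meets $\mu$ exactly in $P$.

Suppose that $W_i$ is given and $i<r$. Take a vector $y_0\in H\setminus(\mu+T_i)$. For $\lambda\in F\setminus\F_q$, the map $y\mapsto\lambda y+\Pi$ is injective on $\Pi$. As $\Pi$ has codimension $(i+1)(t-1)$ in $\Pi+W_i$, at most $q^{r(t-1)}$ vectors $y\in y_0+\mu$ satisfy $\lambda y\in\Pi+W_i$. Again this condition depends only on $\F_q+\F_q\lambda$. Since $[t-1]q^{r(t-1)}<q^\rho$, there is a $y\in y_0+\mu$ such that $\lambda y\in\Pi+W_i$ only for $\lambda\in\F_q$. Then $W_{i+1}=W_i+Fy$ meets $\Pi$ in $T_i+\F_qy$, which has the required properties.

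Finally, $\Pi/W_r$ has rank $mt$. By Lemma \ref{complement}(1), some $\D_{k-1}$-space $W\supseteq W_r$ meets $\Pi$ exactly in $T_r$. So $W\cap K=T_r\cap\mu=\{P\}$.
\end{proof}

\begin{remark}
If $nt$ is even, scattered subspaces of rank $nt/2$ exist \cite{CMPZ}, so $\Pi$ can be chosen scattered whenever $mt+r+1\leq nt/2$. For instance, if $q$ is a square and $t\geq 4$ is even, a Hermitian curve gives a minimal blocking set of size $q^t\sqrt q+[t]$ in $\PG(2,q^t)$. This is the largest size that Construction \ref{con} can give for this base, and it exceeds the size $q^t\sqrt q+q^{t-1}-q^{t-2}\sqrt q+q^{t-2}+1$ in \cite[Corollary 4.11]{VdV}.
\end{remark}

The restriction $k\leq n-2$ in the last sentence of Theorem \ref{scattered} cannot be removed, for any $q$.

\begin{proposition}\label{example}
Let $t\geq 12$ be divisible by $4$, and let $n=t+1$, $k=n-1$ and $c=1$. There are a minimal blocking set $\bar B$ of $\PG(2t-3,q)$ and a position such that $\Pi$ is scattered and $B$ is not minimal.
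\end{proposition}
\begin{proof}
\emph{Step 1.} We find a vector $\gamma\in F^3$ and a subspace $M\supseteq\F_q^3\oplus F\gamma$ of $F^3$ of rank $2t+1$ such that
\begin{itemize}
\item[(i)] no nonzero quadratic form over $\F_q$ vanishes at $\gamma$;
\item[(ii)] $M\cap Fa=\F_qa$ for all nonzero $a\in\F_q^3$.
\end{itemize}
Let $L=\F_{q^4}$, and let $\eta\in L^3$ have $\F_q$-independent entries. Let $\gamma',\gamma''$ be an $L$-basis of $\{z\in L^3:\eta\cdot z=0\}$, and put $\gamma=\gamma'+\xi\gamma''$, where $F=L(\xi)$. As $\xi$ has degree at least $3$ over $L$, a quadratic form over $\F_q$ that vanishes at $\gamma$ is divisible by the linear form $\eta\cdot z$. It is then also divisible by $\eta^q\cdot z$ and $\eta^{q^2}\cdot z$. These three forms are independent, since their Moore determinant is nonzero. This proves (i).

Let $\tau:L\to\F_{q^3}$ be $\F_q$-linear with kernel $\F_q$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be an $\F_q$-basis of $\F_{q^3}$. The space $G=\{z\in L^3:\sum\epsilon_i\tau(z_i)=0\}$ has rank $9$, and $G\cap La=\F_qa$ for all nonzero $a\in\F_q^3$. The space $\{z\in F^3:\eta\cdot z\in L\}$ has rank $2t+4$ and contains $L^3\oplus F\gamma$. Write it as $L^3\oplus C$ with $F\gamma\subseteq C$, and put $M=G\oplus C$. If $\lambda a\in M$ with $0\neq a\in\F_q^3$, then $\lambda(\eta\cdot a)\in L$. So $\lambda\in L$ and $\lambda a\in G$, which proves (ii).

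By (i), the entries of $\gamma$ span an $\F_q$-subspace $\Lambda$ of $F$ of rank $3$. We scale $\gamma$ (and with it $\Lambda$) so that its first entry is $1$. Let $f_1,\dots,f_{t-2}$ be a basis of a complement of $\F_q^3\oplus F\gamma$ in $M$.

\emph{Step 2.} We show that the subspace
$$H_0=\Bigl\{\Bigl(\alpha+\sum_ia_i\cdot f_i,\ a_1\cdot\gamma,\ \dots,\ a_{t-2}\cdot\gamma\Bigr):\alpha\in\F_q,\ a_i\in\F_q^3\Bigr\}$$
of $F^{t-1}$, which has rank $3t-5$, is scattered. Suppose that $\lambda\notin\F_q$ and that $v\neq 0$ and $\lambda v$ lie in $H_0$, with parameters $(\alpha,a_i)$ and $(\beta,b_i)$. If all $a_i$ are zero, then $\lambda=\beta/\alpha\in\F_q$. So $a=a_j\neq 0$ for some $j$. Put $b=b_j$. Then $\lambda=(b\cdot\gamma)/(a\cdot\gamma)$, so $a$ and $b$ are independent. For all $i$ we have $(a_i\cdot\gamma)(b\cdot\gamma)=(b_i\cdot\gamma)(a\cdot\gamma)$. By (i) and unique factorisation, $a_i=u_ia$ and $b_i=u_ib$ with $u_i\in\F_q$ and $u_j=1$.

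Put $f=\sum u_if_i$, and choose $g\in\F_q^3$ with $a\cdot g=\alpha$ and $b\cdot g=\beta$. The first coordinates of $v$ and $\lambda v$ give $b\cdot(f+g)=\lambda\,a\cdot(f+g)$. Choose $\zeta\in F$ such that $z=f+g-\zeta\gamma$ satisfies $a\cdot z=0$. Then also $b\cdot z=0$, so $z$ is an $F$-multiple of the cross product $a\times b\in\F_q^3$. As $z\in M$, (ii) gives $z\in\F_q^3$. So $f\in\F_q^3+F\gamma$, a contradiction.

\emph{Step 3.} We describe the base. Let $d=2t-3$, and let $\bar B$ consist of the points on the $d$ coordinate axes of $\AG(d,q)$, together with the point $P$ at infinity in the direction $(1,\dots,1)$. Every affine hyperplane meets an axis. So $\bar B$ is a blocking set, and the hyperplane at infinity is the only tangent hyperplane at $P$. The hyperplanes $x_i=\alpha$ with $\alpha\neq 0$, and $x_1-x_2+\dots+x_d=0$, are tangent at the other points; the last one misses $P$ because $d$ is odd. So $\bar B$ is minimal.

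\emph{Step 4.} In $V=F^{t-1}\times F\times F$, put $H=H_0\times\F_q\times 0$ and $\Pi=H_0\times\F_q\times\F_q$. Then $\Pi$ is scattered, of rank $3t-3$. Let $\Omega_0$ be the subspace of $H_0\times 0\times 0$ given by $\alpha=0$ and $a_i\in\F_q(1,0,0)$ for all $i$. It has rank $t-2$. Let $\Omega=\Omega_0+(0\times\F_q\times 0)$. Choose a complement $\Gamma$ of $\Omega$ in $\Pi$ through $\F_q(1,0,\dots,0)$, and place $\bar B$ in $\Gamma$ so that this point is $P$ and $H\cap\Gamma$ is the hyperplane at infinity. For $X=\B(P)$ we have
$$\Lambda\Omega_0\subseteq F\times\Lambda^{t-2}\times 0\times 0\subseteq H+X.$$

Suppose that $W=\ker\phi$ is tangent at $X$, where $\phi$ is an $F$-linear form. By Lemma \ref{down}, $\phi$ is injective on $\Omega$ and $H\subseteq\langle W,\Omega\rangle$. Hence $\phi(H+X)=\phi(\Omega)$ is a hyperplane $\{x:\Tr(\kappa x)=0\}$ of $F$, with $\kappa\neq 0$. So $\Lambda$ and $\phi(\Omega_0)$ are orthogonal for the non-degenerate bilinear form $\Tr(\kappa xy)$ on $F$. But their ranks add up to $3+(t-2)>t$. So $X$ is not essential.
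\end{proof}

\begin{remark}
We do not claim that \eqref{range} is best possible for $c\geq 2$, and we have not determined the smallest dimension of a base for which Theorem \ref{scattered} fails when $k=n-1$. For a non-planar base without property (T), in a given position not covered by Theorem \ref{scattered}, we have no analogue of Theorem \ref{planar}.
\end{remark}

\section{The blocking sets obtained by field reduction}\label{S5}

\subsection{Size and linearity for planar bases}

In \cite{VdV}, the size of $B$ is computed for particular positions. Outside the case of Lemma \ref{degenerate}, it turns out to depend only slightly on the position.

\begin{theorem}\label{size}
In the planar case, if $\Pi$ has a light point, then
$$(|\bar B|-1)q^{mt-1}+\frac{q^{mt}-1}{q^t-1}\leq|B|\leq|\bar B|q^{mt-1}+[mt-1].$$
For every $\bar B$ the lower bound is attained in some position, and the upper bound is attained when $\Pi$ is scattered.
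\end{theorem}
\begin{proof}
The upper bound is $|K|$. Since $|K|-|B|=\sum_{X\in B}(|X\cap K|-1)\leq\delta(\Pi)$, the lower bound follows from Lemma \ref{heavy}.

For equality, let $\nu$ be a $\D_{m-1}$-space, let $x,y$ be $F$-independent modulo $\nu$, and put $\Pi=\nu+\F_qx+\F_qy$. Let $\Omega$ be a hyperplane of $\nu$, and place $\bar B$ so that it contains the point $\nu\cap\Gamma$. Then $\nu\subseteq K$, and all points of $\Pi\setminus\nu$ are light. So $|B|=(|\bar B|-1)q^{mt-1}+|\B(\nu)|$.
\end{proof}

The next statement extends \cite[Theorem 5.12]{VdV}, where $k=n-1$, the characteristic is at least $7$, and $B$ is assumed to be small and minimal.

\begin{theorem}
In the planar case, let $\bar B$ be minimal. If every $(k-1)$-space meets $B$ in $1$ mod $q$ points, then $B$ is an $\F_q$-linear blocking set.
\end{theorem}
\begin{proof}
By Lemma \ref{degenerate} we may assume that $\Pi$ has a light point. It suffices to show that $\bar B$ is a line, so we may also assume $q\geq 3$. By Proposition \ref{key}, there are $R\in\bar B$ and a point $P\in\langle\Omega,R\rangle\setminus\Omega$ that is light in $\Pi$. Apply Proposition \ref{key} to $\Pi/\B(P)$, and then Lemma \ref{lines}(2). For all lines $\ell$ of $\Gamma$ through $R$ but at most one, we get a $\D_{k-1}$-space $W$ that meets $\Pi$ in a line through $P$ projecting onto $\ell$. As $P$ is light, the points of this line lie in distinct spread elements. So $W$ contains exactly $|\ell\cap\bar B|$ elements of $B$, and $|\ell\cap\bar B|\in\{1,q+1\}$. Hence $\bar B$ contains a line or is contained in one, and being a minimal blocking set, it is a line.
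\end{proof}

\subsection{Minimal blocking sets that do not arise}

For $k=n-1$, every minimal blocking set with respect to $(k-1)$-spaces has the form $\B(B')$, with $B'$ a minimal blocking set with respect to $(kt-1)$-spaces \cite[Theorem 5.1]{VdV}. No other $k$ in our range has this property.

\begin{theorem}
Let $2\leq k\leq n-2$. For all $q$ and $t\geq 2$, there is a minimal blocking set with respect to $(k-1)$-spaces in $\PG(n-1,q^t)$ that is not of the form $\B(B')$ for any blocking set $B'$ with respect to $(kt-1)$-spaces in $\PG(nt-1,q)$.
\end{theorem}
\begin{proof}
The subspace $A_0=\{(x,x^q,y,y^q):x,y\in F\}$ of $F^4$ is scattered. Its intersection with a $\D_1$-space is skew from its own multiple by any $\lambda\notin\F_q$, so it has rank at most $t$. As $[t]<q^t+1$, the set $\B(A_0)$ contains no line.

Let $A=A_0\times F^{k-2}\times 0\subseteq V$, a subspace of rank $kt$. If $\B(A)$ contained a $(k-1)$-space, projecting onto the first four coordinates would give a line in $\B(A_0)$. So the complement of $\B(A)$ blocks all $(k-1)$-spaces, and it contains a minimal blocking set $B_0$. Every set $B'$ with $\B(B')=B_0$ is disjoint from the $(kt-1)$-space $A$.
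\end{proof}

\end{document}
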